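\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\wedge}
\newcommand{\ka}{K\"ahler }

\title[Local rigidity of almost K\"ahler 4-manifolds]{A short proof of local rigidity for almost K\"ahler 4-manifolds satisfying Gray conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apostolov, Armstrong and Dr\u aghici proved that a strictly almost \ka 4-manifold satisfying the second curvature condition of Gray is locally isometric to the proper 3-symmetric space of Kowalski. We give a short proof by exterior differentiation of an adapted coframe. The same computation yields their local normal form under the third Gray condition, at every point where the Nijenhuis tensor is non-zero.
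\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric and $J$ an orthogonal almost complex structure, and put $\Om=g(J\cdot,\cdot)$. The triple $(g,J,\Om)$ is called \emph{almost K\"ahler} when $d\Om=0$. It is then \ka exactly when $\na\Om=0$, and is called \emph{strictly} almost \ka otherwise. All manifolds below are smooth and connected.

Much of the subject has grown out of Goldberg's conjecture \cite{Go} that compact almost \ka Einstein manifolds are K\"ahler, which Sekigawa \cite{Se} confirmed for non-negative scalar curvature. The local analogue is false, as the Ricci-flat examples of Nurowski--Przanowski \cite{NP} and Tod show. Armstrong \cite{Arm} proved that in dimension four their construction gives all strictly almost \ka Einstein metrics for which $\Om$ is an eigenform of the Weyl tensor.

In dimension four, the curvature has three ${\rm U}(2)$-components which vanish for algebraic reasons in the \ka case \cite{TV}. They are the $J$-anti-invariant part of the Ricci tensor, and two parts $W^+_2$, $W^+_3$ of the self-dual Weyl tensor. Consider the conditions
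\begin{center}
(i) ${\rm Ric}_0^{\rm anti}=0$, \qquad (ii) $W^+_2=0$, \qquad (iii) $W^+_3=0$.
\end{center}
The first two amount to the \emph{third Gray condition}, and all three to the \emph{second Gray condition} \cite{Gr}. The latter forces integrability on a compact 4-manifold \cite{ADK}. Locally it allows just one other geometry.

\begin{theo}[Apostolov--Armstrong--Dr\u aghici \cite{AAD}]\label{th1}
A strictly almost \ka 4-manifold satisfying {\rm (i)}, {\rm (ii)} and {\rm (iii)} is locally isometric to the proper 3-symmetric 4-space, with its metric suitably scaled.
\end{theo}

In \cite{AAD} this is deduced from a normal form, \cite[Theorem 2]{AAD}, for metrics satisfying (i), (ii) and an extra hypothesis called ``doubly $\mathcal{AK}_3$''. The same authors removed that hypothesis in \cite{AAD2}. Our purpose is to give a simpler proof of Theorem \ref{th1} and of the normal form without the extra hypothesis (Theorem \ref{th2} below). The statements are theirs; the contribution of this note is the argument.

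The proof in \cite{AAD} starts from a decomposition of the Bianchi identity $\delta W^+=C^+$. It introduces an almost complex structure $I$ of the opposite orientation, and shows in two separate cases that $I$ is K\"ahler. It then constructs commuting Killing fields, and concludes by LeBrun's ansatz \cite{LeB} and, in the Ricci-flat case, by \cite{Arm}. The proof in \cite{AAD2} shows that $I$ is \ka under (i) and (ii) alone, and then invokes \cite[Theorem 2]{AAD}. Nagy \cite{Na1,Na2} studied the second Gray condition in all dimensions through the canonical Hermitian connection; for the four-dimensional case, \cite{Na2} also relies on \cite{AAD}.

Here we absorb the length of $\na\Om$ into one member of an adapted coframe. The curvature hypotheses then become two structure equations containing a single unknown function $\sigma$. Three applications of $d^2=0$ show that a non-zero $\sigma$ would be a parallel section of a line bundle with non-zero curvature over a surface. So $\sigma=0$, and two solutions of a flat linear system provide the coordinates of the normal form. There is no case distinction, and the only existence results used are the Frobenius theorem and the Poincar\'e lemma. Kowalski's theorem serves only to name the resulting metric.

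\medskip
\noindent\emph{Remarks.} 1. Several ingredients are borrowed. Section 2 is a complex form of the Ricci identities in \cite[Section 2]{AAD}. Lemma \ref{lem2} is the first identity of \cite[Lemma 3]{AAD}, derived here differently. The use of the \ka nullity, and the plan of proving first that $I$ is \ka (which is what $\sigma=0$ means), also come from \cite{AAD,AAD2}. The freedom to rescale the metric along the nullity, which underlies our choice of coframe, is visible in their normal form.

2. The technique is Cartan's method of moving frames. Ball \cite{Ball} has applied it to almost \ka 4-manifolds in the study of symplectic curvature flow.

\medskip
Section 2 expresses the relevant curvature components through connection forms, and Section 3 derives the structure equations. Section 4 describes the model metrics. Both theorems are proved in Section 5.

\section{The curvature of almost K\"ahler 4-manifolds in a unitary coframe}

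Let $(M,g,J,\Om)$ be an almost \ka 4-manifold, oriented by $J$. For a complex 1-form $\theta$ we write $|\theta|^2$ for the symmetric tensor $({\rm Re}\,\theta)^2+({\rm Im}\,\theta)^2$. For a function $f$, we denote by $\partial f$ and $\bar\partial f$ the $(1,0)$- and $(0,1)$-parts of $df$. A \emph{unitary coframe} is a local pair of $(1,0)$-forms $\theta,\eta$ with $g=|\theta|^2+|\eta|^2$. Given one, put
\[
\om=\theta\w\bar\theta+\eta\w\bar\eta=-2i\Om,\qquad \Phi=\theta\w\eta .
\]
The forms $\om,\Phi,\bar\Phi$ are a frame of $\La^+M\otimes\mathbb C$. We extend the inner product on 2-forms complex bilinearly, with $\langle\Om,\Om\rangle=2$. The non-zero products in this frame are $\langle\om,\om\rangle=-8$ and $\langle\Phi,\bar\Phi\rangle=4$.

The Levi-Civita connection preserves $\La^+M$ and these products. Hence
\begin{equation}\label{conn}
\na\Phi=\beta\otimes\Phi-\bar\alpha\otimes\om,\qquad
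\na\om=2\alpha\otimes\Phi-2\bar\alpha\otimes\bar\Phi
\end{equation}
for a complex 1-form $\alpha$ and an imaginary 1-form $\beta$, both determined by $\Phi$. Skew-symmetrizing the first equation gives
\begin{equation}\label{dPhi}
d\Phi=\beta\w\Phi-\bar\alpha\w\om .
\end{equation}
Since $d\om=0$, the second gives $\alpha\w\Phi=\bar\alpha\w\bar\Phi$. The two sides have types $(2,1)$ and $(1,2)$, so both vanish. Thus $\alpha$ is a $(1,0)$-form.

Write $\alpha=a_1\theta+a_2\eta$ and $r=(|a_1|^2+|a_2|^2)^{1/2}$. By \eqref{conn},
\[
r=\tfrac14|\na\Om|,
\]
so $r$ is a continuous function on all of $M$. It is smooth on the open set $M_0=\{r>0\}$, which is the set where the Nijenhuis tensor is non-zero.

Let $R$ be the curvature operator on 2-forms, normalized to be the identity on the unit sphere. If 2-forms are identified with skew endomorphisms, the Ricci identity reads $\langle(d^\na)^2\psi,\psi'\rangle=-R([\psi,\psi'])$. We have $[\om,\bar\Phi]=4\bar\Phi$ and $[\Phi,\bar\Phi]=2\om$. Differentiating \eqref{conn} and taking the $\Phi$-components therefore gives
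\begin{equation}\label{ricci}
d\alpha+\beta\w\alpha=-\tfrac12R(\bar\Phi),\qquad
d\beta-2\alpha\w\bar\alpha=-\tfrac12R(\om).
\end{equation}

Finally we recall the meaning of (i)--(iii), cf.\ \cite{TV}. In the splitting
\[
\La^2M\otimes\mathbb C=(\La^-M\otimes\mathbb C)\oplus\mathbb C\om\oplus\mathbb C\Phi\oplus\mathbb C\bar\Phi,
\]
the first three components of $R(\bar\Phi)$ represent ${\rm Ric}_0^{\rm anti}$, $W_2^+$ and $W_3^+$, respectively. The first two summands make up $\La^{1,1}M$. So (i) and (ii) together say that $R(\bar\Phi)$ has no $(1,1)$-part, and (iii) says that it has no $\Phi$-component.

\section{Gray conditions. The structure equations}

Throughout this section we assume (i) and (ii).

\begin{Lemma}\label{lem1}
The form $d\beta$ has type $(1,1)$, and
\begin{equation}\label{dalpha}
d\alpha+\beta\w\alpha=\mu\Phi+r^2\bar\Phi
\end{equation}
for a function $\mu$ which vanishes exactly where $W_3^+$ does.
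\end{Lemma}

\begin{proof}
The operator $R$ is real and symmetric and preserves $\mathbb C\Phi\oplus\mathbb C\bar\Phi$. Hence it preserves $\La^{1,1}M$. By \eqref{ricci}, $d\beta$ has type $(1,1)$, and $d\alpha+\beta\w\alpha=\mu\Phi+\nu\bar\Phi$ with $\mu$ as stated. Differentiating $\alpha\w\Phi=0$ and using \eqref{dPhi}, we find
\[
0=\nu\,\bar\Phi\w\Phi+\alpha\w\bar\alpha\w\om=(\nu-r^2)\,\Phi\w\bar\Phi .\qedhere
\]
\end{proof}

Near a point of $M_0$ we can rotate the coframe by an ${\rm SU}(2)$-valued function so that
\[
\alpha=r\eta .
\]
This leaves $\Phi$, and hence $\alpha$ and $\beta$, unchanged. We work in such a coframe from now on. Note that $\mathcal D=\ker\eta$ is the \emph{\ka nullity} $\{X:\na_X\Om=0\}$, and that
\begin{equation}\label{aw}
\bar\alpha\w\om=r\,\theta\w\bar\theta\w\bar\eta=r\,\theta\w\bar\Phi .
\end{equation}

\begin{Lemma}\label{lem2}
On $M_0$ we have $2\,\partial r=\mu\theta$. In particular, $dr$ is a combination of $\theta$ and $\bar\theta$, and it vanishes if {\rm (iii)} holds.
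\end{Lemma}

\begin{proof}
Apply $d+\beta\w{}$ to \eqref{dalpha}. By \eqref{dPhi} and its conjugate,
\[
d\beta\w\alpha=(d\mu+2\mu\beta)\w\Phi+r^2\alpha\w\om+d(r^2)\w\bar\Phi-\mu\,\bar\alpha\w\om .
\]
The left side and the first two terms on the right have type $(2,1)$. The last two terms have type $(1,2)$, so they cancel each other. By \eqref{aw} this means $\partial(r^2)=\mu r\theta$.
\end{proof}

We now replace $\theta$ and $\beta$ by
\begin{equation}\label{def}
\xi=r\theta,\qquad \gamma=-\beta+\frac{\partial r-\bar\partial r}{r}.
\end{equation}
The form $\gamma$ is again imaginary. The point of this substitution is that it removes $r$ and $\mu$ from the equations.

\begin{Lemma}\label{lem3}
The forms $\xi\w\bar\xi$ and $\eta\w\bar\eta$ are closed, and there is a complex function $\sigma$ such that
\begin{align}
d\eta&=\gamma\w\eta+\bar\xi\w\bar\eta,\label{deta}\\
d\xi&=-2\gamma\w\xi+\sigma\,\bar\xi\w\eta.\label{dxi}
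\end{align}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem2}, equation \eqref{dalpha} reads
\[
dr\w\eta+r\,d\eta+r\beta\w\eta=2\,\partial r\w\eta+r\,\bar\xi\w\bar\eta,
\]
which is \eqref{deta}. Since $\gamma$ is imaginary, \eqref{deta} gives $d(\eta\w\bar\eta)=0$. Then $d\om=0$ gives $d(\theta\w\bar\theta)=0$. As $dr\w\theta\w\bar\theta=0$, the form $\xi\w\bar\xi=r^2\theta\w\bar\theta$ is closed too.

Put $T=d\xi+2\gamma\w\xi$. We differentiate the two sides of $r\Phi=\xi\w\eta$. For the left side we use \eqref{dPhi}, \eqref{aw} and the identities $dr+r\beta=2\partial r-r\gamma$ and $\partial r\w\Phi=0$. For the right side we use \eqref{deta}. The results are
\begin{align*}
d(r\Phi)&=-\gamma\w\xi\w\eta-\xi\w\bar\xi\w\bar\eta,\\
d(\xi\w\eta)&=d\xi\w\eta+\gamma\w\xi\w\eta-\xi\w\bar\xi\w\bar\eta .
\end{align*}
Hence $T\w\eta=0$, so $T=(p\,\xi+\sigma\bar\xi+q\,\bar\eta)\w\eta$ for some functions $p,\sigma,q$. Now
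\begin{align*}
0=d(\xi\w\bar\xi)&=T\w\bar\xi-\xi\w\bar T\\
&=p\,\xi\w\eta\w\bar\xi+q\,\bar\eta\w\eta\w\bar\xi
-\bar p\,\xi\w\bar\xi\w\bar\eta-\bar q\,\xi\w\eta\w\bar\eta .
\end{align*}
These four monomials are linearly independent, so $p=q=0$.
\end{proof}

\section{The model metrics}

\subsection{The proper 3-symmetric space}
A Riemannian manifold is \emph{3-symmetric} if each of its points is an isolated fixed point of an isometry of order three, and these isometries preserve the almost complex structure which they define \cite{Gr3}. It is \emph{proper} if it is not symmetric. Kowalski \cite[Theorem VI.3]{Kow} showed that, up to homothety, there is exactly one simply connected proper 3-symmetric 4-space. It is $\mathbb R^4=\{(u_1,v_1,u_2,v_2)\}$ with the metric
\begin{align*}
g_K={}&(\rho-u_1)\,du_2^2+(\rho+u_1)\,dv_2^2-2v_1\,du_2\,dv_2\\
&+\rho^{-2}\big[(1+v_1^2)\,du_1^2+(1+u_1^2)\,dv_1^2-2u_1v_1\,du_1\,dv_1\big],
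\end{align*}
where $\rho=(1+u_1^2+v_1^2)^{1/2}$.

Following \cite[Remark 1]{AAD}, we use the coordinates
\[
x=\frac1{\rho-u_1}>0,\qquad y=-xv_1,\qquad z=v_2,\qquad t=u_2 .
\]
Then $\rho+u_1=x+y^2/x$, and the second line of $g_K$ equals
\[
du_1^2+dv_1^2-d\rho^2=\Big(d\frac yx\Big)^2-d\Big(\frac1x\Big)\,d\Big(x+\frac{y^2}x\Big)=\frac{dx^2+dy^2}{x^2},
\]
where $d\rho^2$ stands for $(d\rho)^2$. Therefore
\begin{equation}\label{kow}
g_K=\frac{dx^2+dy^2}{x^2}+x\,dz^2+\frac1x(dt+y\,dz)^2 .
\end{equation}

\subsection{Examples satisfying the third Gray condition}
For a positive function $r(x,y)$ on a domain in the half-plane $x>0$, put
\begin{equation}\label{model}
\begin{aligned}
g&=\frac{dx^2+dy^2}{4r^2x^2}+x\,dz^2+\frac1x(dt+y\,dz)^2,\\
\Om&=\frac{dx\w dy}{4r^2x^2}+dt\w dz .
\end{aligned}
\end{equation}
The first term of $g$ can be written as $e^ux(dx^2+dy^2)$ with $u(x,y)$ arbitrary. So these are exactly the metrics of \cite[Proposition 1(i) and Remark 1(a)]{AAD}. The following fact from \cite{AAD} is not used later. We include a proof because it shows that Theorems \ref{th1} and \ref{th2} are sharp.

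\begin{prop}\label{prop1}
The structure \eqref{model} is strictly almost \ka and satisfies {\rm (i)} and {\rm (ii)}. It satisfies {\rm (iii)} if and only if $r$ is constant.
\end{prop}

\begin{proof}
Clearly $d\Om=0$. The forms
\[
\xi=-\frac{dx+i\,dy}{2x},\qquad \eta=\frac{dt+(y+ix)\,dz}{\sqrt x},\qquad \gamma=-\frac{i\,dy}{2x}
\]
satisfy \eqref{deta} and \eqref{dxi} with $\sigma=0$, and $(\xi/r,\eta)$ is a unitary coframe. Put $\alpha=r\eta$ and define $\beta$ by \eqref{def}. Then \eqref{dPhi} holds. By comparison of types, \eqref{dPhi} determines the $(1,0)$-form $\alpha$ and the imaginary form $\beta$, so these are the forms in \eqref{conn}. Finally, $d\alpha+\beta\w\alpha=2\,\partial r\w\eta+r^2\bar\Phi$, and the claims follow from \eqref{ricci}.
\end{proof}

\section{Proof of the classification}

The main step is the following consequence of Lemma \ref{lem3}.

\begin{prop}\label{prop2}
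Assume {\rm (i)} and {\rm (ii)}. Then $\sigma=0$ and $d\gamma=-\xi\w\bar\xi$.
\end{prop}

\begin{proof}
We differentiate $d\eta$, $d\xi$ and $d\gamma$ in turn. First, \eqref{deta} gives
\[
0=(d\gamma+\xi\w\bar\xi)\w\eta+(d\bar\xi-2\gamma\w\bar\xi)\w\bar\eta,
\]
and the last term is zero by \eqref{dxi}. The 2-form $d\gamma+\xi\w\bar\xi$ is imaginary, so its product with $\bar\eta$ vanishes as well. Hence
\begin{equation}\label{dgamma}
d\gamma=-\xi\w\bar\xi+c\,\eta\w\bar\eta
\end{equation}
for a real function $c$.

Next, apply $d+2\gamma\w{}$ to $d\xi+2\gamma\w\xi=\sigma\,\bar\xi\w\eta$. The left side becomes $2\,d\gamma\w\xi=2c\,\xi\w\eta\w\bar\eta$. By \eqref{deta} and \eqref{dxi},
\[
d(\bar\xi\w\eta)=3\gamma\w\bar\xi\w\eta-\bar\sigma\,\xi\w\eta\w\bar\eta .
\]
We obtain
\[
(d\sigma+5\sigma\gamma)\w\bar\xi\w\eta=(2c+|\sigma|^2)\,\xi\w\eta\w\bar\eta .
\]
Multiplication by $\bar\xi$ shows that the coefficient on the right is zero. Thus
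\begin{equation}\label{sigma}
2c=-|\sigma|^2,\qquad (d\sigma+5\sigma\gamma)\w\bar\xi\w\eta=0 .
\end{equation}

Lastly, since $\xi\w\bar\xi$ and $\eta\w\bar\eta$ are closed, \eqref{dgamma} gives
\begin{equation}\label{dc}
dc\w\eta\w\bar\eta=0 .
\end{equation}

By \eqref{deta}, the distribution $\mathcal D=\ker\eta$ is integrable. Restrict all forms to a connected integral surface $L$, on which $\xi,\bar\xi$ is a coframe. By \eqref{sigma} and \eqref{dc}, $|\sigma|$ is constant on $L$, and $d\sigma+5\sigma\gamma=h\bar\xi$ for some function $h$ on $L$. As $\gamma$ is imaginary,
\[
0=d|\sigma|^2=\bar\sigma h\,\bar\xi+\sigma\bar h\,\xi .
\]
Suppose that the constant $|\sigma|$ is non-zero. Then $h=0$, so $\gamma=-d\sigma/(5\sigma)$ is closed on $L$. This contradicts \eqref{dgamma}, according to which $d\gamma=-\xi\w\bar\xi\ne0$ on $L$. Every point lies on such a surface, so $\sigma=0$. Then $c=0$ by \eqref{sigma}.
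\end{proof}

\noindent\emph{Remark.} The opposite almost complex structure $I$ of \cite{AAD} has $(1,0)$-forms $\xi$ and $\bar\eta$. By Lemma \ref{lem3}, its fundamental form is closed and $\sigma$ is the only obstruction to its integrability. So Proposition \ref{prop2} recovers the fact that $(g,I)$ is K\"ahler, which is the central step of \cite{AAD2}.

\begin{theo}[\cite{AAD,AAD2}]\label{th2}
Let $(M,g,J,\Om)$ be an almost \ka 4-manifold satisfying {\rm (i)} and {\rm (ii)}. Around each point where $\na\Om\neq0$ there are coordinates $(x,y,z,t)$, with $x>0$, in which $r=\frac14|\na\Om|$ depends only on $(x,y)$ and $(g,\Om)$ is given by \eqref{model}.
\end{theo}

\begin{proof}
Consider the $\mathbb R$-linear system
\begin{equation}\label{system}
df=f\gamma+\bar f\,\bar\xi
\end{equation}
for a complex function $f$. Modulo the system itself, the exterior derivative of the right side is
\[
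f\,(d\gamma+\xi\w\bar\xi)+\bar f\,(d\bar\xi-2\gamma\w\bar\xi).
\]
This vanishes by Proposition \ref{prop2} and \eqref{dxi}. By the Frobenius theorem, there are local solutions $f_1,f_2$ taking the values $1,i$ at the given point. The form $d(\bar f_1f_2)=f_1f_2\,\xi+\bar f_1\bar f_2\,\bar\xi$ is real, so
\[
{\rm Im}(\bar f_1f_2)\equiv1 .
\]
In particular, $f_1,f_2$ is a real basis of $\mathbb C$ at each point.

We may therefore write $\eta=f_1\epsilon_1+f_2\epsilon_2$ with real 1-forms $\epsilon_1,\epsilon_2$. By \eqref{system},
\[
d\eta=\gamma\w\eta+\bar\xi\w\bar\eta+f_1\,d\epsilon_1+f_2\,d\epsilon_2 .
\]
Comparison with \eqref{deta} shows that $\epsilon_1$ and $\epsilon_2$ are closed. Locally, $\epsilon_1=dt$ and $\epsilon_2=dz$.

Define real functions $x,y$ by $y+ix=f_2/f_1$. Then $x=|f_1|^{-2}>0$, and by \eqref{system}
\[
d(y+ix)=\frac{f_1\bar f_2-f_2\bar f_1}{f_1^2}\,\bar\xi=-\frac{2i}{f_1^2}\,\bar\xi .
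\]
We have arrived at
\[
\theta=\frac{\xi}{r}=-\frac{\bar f_1^{\,2}}{2r}\,(dx+i\,dy),\qquad
\eta=f_1\big(dt+y\,dz+ix\,dz\big).
\]
Since $\theta,\eta$ is a coframe, $(x,y,z,t)$ are local coordinates. By Lemma \ref{lem2}, $r$ is a function of $(x,y)$. Substituting into $g=|\theta|^2+|\eta|^2$ and $\Om=\frac i2(\theta\w\bar\theta+\eta\w\bar\eta)$, with $|f_1|^2=1/x$, gives \eqref{model}.
\end{proof}

In a doubly $\mathcal{AK}_3$ manifold, (i) and (ii) hold and the Nijenhuis tensor vanishes nowhere, by definition. So Theorem \ref{th2} contains \cite[Theorem 2]{AAD}. It is also shown in \cite{AAD2}, by unique continuation, that $M_0$ is dense whenever it is non-empty. We neither use nor reprove that fact.

\begin{proof}[Proof of Theorem \ref{th1}]
Since the structure is not K\"ahler, $r$ takes some value $r_0>0$. By (iii) and Lemma \ref{lem2}, $r$ is locally constant on $M_0$. The non-empty closed set $\{r=r_0\}$ is therefore also open, and so $r\equiv r_0$ on $M$.

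Theorem \ref{th2} now applies at every point of $M$. Taking $2r_0z$ and $2r_0t$ as new coordinates in place of $z$ and $t$, we see that the metric \eqref{model} is $(2r_0)^{-2}$ times the metric \eqref{kow}. Hence $(M,g)$ is locally isometric to the proper 3-symmetric space $(\mathbb R^4,(2r_0)^{-2}g_K)$.
\end{proof}

\end{document}
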